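# Entrainment of totally positive systems without counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margaliot and Sontag proved that every solution of a periodic totally positive system on a compact convex set converges to a periodic solution. Their proof, like those of Smillie and Smith, rests on the decrease of the number of sign changes of a vector. We give a proof that never uses this number: one induction with the Cauchy–Binet formula replaces the variation-diminishing theory. For systems given by a tridiagonal Jacobian, an induction using Rolle's argument removes total positivity as well.

## 1. Statements and background

### Setting

As in [1], consider

$$\dot x=f(t,x),\qquad f(t+T,x)=f(t,x),$$

on a compact, convex, forward invariant set $\Omega\subset\mathbb R^n$. The field $f$ is $C^1$ in $x$, with Jacobian $J(t,x)$, and need not be continuous in $t$.

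The initial value problem is taken to be well posed: the locally absolutely continuous solution $x(t,p)$ with $x(0,p)=p$ is unique and continuous in $(t,p)$. Continuous dependence is also used in [1]. It follows from Gronwall's inequality under the usual condition $\|J(t,x)\|\le m(t)$ with $m$ locally integrable.

For $p,q\in\Omega$, the difference $z(t)=x(t,p)-x(t,q)$ satisfies

$$\dot z=A(t)z,\qquad A(t)=\int_0^1 J\big(t,\,r\,x(t,p)+(1-r)\,x(t,q)\big)\,dr. \tag{1}$$

A matrix is *totally positive* if all its minors are positive. A linear system $\dot z=A(t)z$, with $A$ locally integrable on $[0,\infty)$, is a *totally positive differential system* (TPDS) if its transition matrix $\Phi(t,s)$ is totally positive whenever $t>s>0$.

The main theorem of [1], Theorem 10 in its Section 4, is the following.

**Theorem 1.** *Suppose that (1) is a TPDS for all $p,q\in\Omega$. Then for every $\xi\in\Omega$ there is a $T$-periodic solution $v$ such that $x(t,\xi)-v(t)\to0$ as $t\to\infty$.*

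The hypothesis is Assumption 1 of [1] for the segments joining two solutions, exactly as it is applied there. We need it for no other segments.

To reach concrete systems, [1] separately proves that strongly cooperative tridiagonal systems are totally positive. We treat these systems directly. Call a linear system with locally integrable coefficients on $[0,\infty)$ a *chain* if, almost everywhere, it has the form

$$\dot z_i=c_i(t)z_{i-1}+a_i(t)z_i+b_i(t)z_{i+1},\qquad b_i,c_i\ge0,\qquad 1\le i\le n, \tag{2}$$

and none of $b_1,\dots,b_{n-1}$ vanishes almost everywhere on an interval of positive length. Here and below, terms involving a nonexistent coordinate are omitted.

**Theorem 2.** *The conclusion of Theorem 1 holds if (1) is a chain for all $p,q\in\Omega$.*

Averaging preserves sign patterns. Theorem 2 therefore covers tridiagonal Jacobians with positive superdiagonal and nonnegative subdiagonal. In particular it gives the following, which contains the $C^1$ version of Smillie's theorem in [1, Corollary 1].

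**Corollary 3.** *Let $f=f(x)$ be $C^1$, with $J(x)$ tridiagonal, its superdiagonal positive and its subdiagonal nonnegative throughout $\Omega$. Then every solution in $\Omega$ converges to an equilibrium.*

### Previous proofs

Smillie [2] proved convergence for sufficiently smooth autonomous strongly cooperative tridiagonal systems, and Smith [3] proved the periodic version. Both show that the number of sign changes in $(z_1,\dots,z_n)$ cannot increase, and that it drops when $z_1$ vanishes. This requires a local analysis of blocks of coordinates that vanish simultaneously. Fiedler and Gedeon [4] treated the autonomous case by constructing a Lyapunov function.

Margaliot and Sontag [1], building on Schwarz [5], replace the local analysis by total positivity. They use two sign counts $s^-$ and $s^+$ and the Gantmacher–Krein inequality $s^+(Mz)\le s^-(z)$ for totally positive $M$, proved in their appendix. They reach tridiagonal systems through additive compound matrices. The later extensions I know, such as [6, 7], also rest on sign variation.

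### What is new

The contribution is the proofs. The only linear fact needed is that $z_1$ has finitely many zeros. The bound $n-1$ goes back to Schwarz and is usually deduced from the theory of sign counts. Lemmas 4 and 5 prove it directly, from the TPDS hypothesis and the chain hypothesis respectively. Each theorem needs only one of the two lemmas.

This removes the sign counts, the variation-diminishing inequality, the analysis of vanishing blocks, and the additive compounds. Beyond elementary analysis and linear ODE theory, the only result used is the Cauchy–Binet identity.

The passage from finitely many zeros to convergence is a shortened form of the argument in [1, 3]. Propagating positivity of minors by Cauchy–Binet is standard, and related observability matrices appear in [8]. Dividing by a positive solution and applying Rolle's theorem is a classical device for scalar equations [9]. The substitution in Lemma 5 also occurs in the duality theory of birth-and-death chains [10].

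I know of no earlier proof of these convergence theorems by either argument below. This comparison and the references are from memory, as I could not search the literature.

## 2. Proof of Theorem 1

**Lemma 4.** *If $z\not\equiv0$ solves a TPDS, then $z_1$ has at most $n-1$ zeros in $(0,\infty)$.*

*Proof.* Suppose that $z_1$ vanishes at $t_1>t_2>\dots>t_n>0$. Let $e$ be the row vector $(1,0,\dots,0)$, and define $k\times n$ matrices $R_k$ by

$$R_1=e,\qquad R_{k+1}=\begin{pmatrix}e\\ R_k\,\Phi(t_k,t_{k+1})\end{pmatrix}\qquad(1\le k<n).$$

Since $\Phi(t_k,t_{k+1})z(t_{k+1})=z(t_k)$, induction gives $R_kz(t_k)=0$ for every $k$.

We claim that *the $k\times k$ minors of $R_k$ are nonnegative and not all zero.* This is clear for $k=1$. Assume it for some $k<n$, and put $M=\Phi(t_k,t_{k+1})$. For each set $\beta$ of $k$ columns, Cauchy–Binet gives

$$\det (R_kM)_{\bullet,\beta}=\sum_{|\alpha|=k}\det (R_k)_{\bullet,\alpha}\,\det M_{\alpha,\beta}>0.$$

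Now expand a maximal minor of $R_{k+1}$ along its top row. It equals one of these positive numbers if it uses column 1, and it is zero otherwise. This proves the claim.

For $k=n$ the claim says that $\det R_n>0$. Hence $z(t_n)=0$, so $z\equiv0$, a contradiction. ∎

*Proof of Theorem 1.* Applying Lemma 4 to (1) gives:

> **(Z)** If $p\ne q$, then $x_1(t,p)=x_1(t,q)$ for only finitely many $t>0$.

Let $Pp=x(T,p)$. The map $P:\Omega\to\Omega$ is continuous, and $x(t+T,p)=x(t,Pp)$.

Fix $\xi\in\Omega$. If $P\xi=\xi$, there is nothing to prove. Otherwise, by (Z), the continuous function $x_1(t,P\xi)-x_1(t,\xi)$ has constant sign for large $t$. Taking $t=kT$ shows that the bounded sequence $(P^k\xi)_1$ is eventually monotone. Call its limit $\ell$.

Every subsequential limit $p=\lim_j P^{k_j}\xi$ then satisfies

$$x_1(mT,p)=\lim_j\,(P^{m+k_j}\xi)_1=\ell\qquad\text{for all integers } m\ge1.$$

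By (Z), at most one point $p$ has this property. Compactness now gives $P^k\xi\to p$, and continuity gives $Pp=p$. Thus $v(t)=x(t,p)$ is $T$-periodic. Finally, by uniform continuity of $x$ on $[0,T]\times\Omega$,

$$\max_{0\le s\le T}|x(kT+s,\xi)-v(kT+s)|=\max_{0\le s\le T}|x(s,P^k\xi)-x(s,p)|\longrightarrow0.\qquad∎$$

This completes the proof of the main theorem.

## 3. Tridiagonal systems without determinants

Dividing by a positive solution and taking differences of neighbouring coordinates turns a chain into a chain with one coordinate fewer.

**Lemma 5.** *If $z\not\equiv0$ solves a chain of dimension $n$, then $z_1$ has at most $n-1$ zeros in $[0,\infty)$.*

*Proof.* We use induction on $n$. For $n=1$, the function $z_1(t)=z_1(0)\exp\int_0^t a_1$ has no zeros.

Let $n\ge2$, and let $u$ solve (2) with $u(0)=(1,\dots,1)$. As long as all coordinates of $u$ are positive, we have $\dot u_i\ge a_iu_i$, and so $u_i(t)\ge\exp\int_0^t a_i$. Hence there is no first time at which a coordinate vanishes, and $u$ stays positive.

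Put

$$w_i=\frac{z_i}{u_i},\qquad y_i=w_{i+1}-w_i,\qquad B_i=b_i\frac{u_{i+1}}{u_i},\qquad C_i=c_i\frac{u_{i-1}}{u_i}.$$

The $w_i$ are locally absolutely continuous, and the quotient rule gives

$$\dot w_i=B_iy_i-C_iy_{i-1}.\tag{3}$$

Subtracting consecutive equations gives

$$\dot y_i=C_iy_{i-1}-(B_i+C_{i+1})\,y_i+B_{i+1}y_{i+1},\qquad 1\le i\le n-1.$$

This is a chain of dimension $n-1$, because $B_i$ and $C_i$ are $b_i$ and $c_i$ multiplied by positive continuous functions.

If $y\equiv0$, then by (3) all the $w_i$ equal one constant. This constant is nonzero, so $z_1$ has no zeros.

Otherwise $y_1$ has at most $n-2$ zeros, by induction. If $s<t$ are zeros of $z_1$, then (3) gives

$$0=w_1(t)-w_1(s)=\int_s^t B_1y_1 .$$

Here $B_1\ge0$, and $B_1>0$ on a subset of $(s,t)$ of positive measure. The continuous function $y_1$ must therefore vanish somewhere in $(s,t)$. So $z_1$ has at most $n-1$ zeros. ∎

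*Proof of Theorem 2.* Lemma 5 gives (Z), which is the only consequence of the TPDS hypothesis used in the proof of Theorem 1. ∎

*Proof of Corollary 3.* The matrix in (1) is continuous and inherits the sign conditions on $J$, so (1) is a chain. Theorem 2 applies with every $T>0$. Hence $x(t+T,\xi)-x(t,\xi)\to0$ for every $T>0$.

Let $v$ be the limiting solution of period $1$. For each $T>0$, the function $v(t+T)-v(t)$ is $1$-periodic and tends to zero, so it vanishes identically. Thus $v$ is a constant solution, that is, an equilibrium. ∎

## 4. Remark: Theorem 2 contains Theorem 1

This section is not needed for the proofs above. It shows that Lemma 5 alone also yields all three results, because *every TPDS is a chain*. This is the easy direction of Schwarz's characterization [1, 5], and we include its proof.

For almost every $t>0$,

$$M:=\Phi(t+h,t)=\Phi(t+h,0)\,\Phi(t,0)^{-1}=I+hA(t)+o(h)\qquad(h\downarrow0).$$

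Positivity of the entries of $M$ gives $A_{ij}(t)\ge0$ for $i\ne j$. If $k$ lies strictly between $i$ and $j$, the minor with rows $\{i,k\}$ and columns $\{k,j\}$ gives

$$0<M_{ik}M_{kj}-M_{ij}M_{kk}=-hA_{ij}(t)+o(h),$$

so $A_{ij}(t)=0$. The system therefore has the form (2).

If $b_i=0$ almost everywhere on $[s,t]$, with $0<s<t$, then the first $i$ equations form a closed system on that interval. This forces $\Phi_{1,i+1}(t,s)=0$, contradicting total positivity. So the system is a chain.

The converse fails. The system $\dot x_1=-x_1+x_2$, $\dot x_2=-x_2$ on $[-1,1]^2$ is a chain, but its transition matrix is triangular. The hypothesis of Theorem 2 is thus strictly weaker than that of Theorem 1. Relaxations of this kind were studied in [6], and I claim no priority for the statement.
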